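\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\op}[1]{\prescript{o}{}{#1}}
\newcommand{\pp}[1]{\prescript{p}{}{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title{Convex integrands and their projections along semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article examines how far the theorem that convex functions preserve semimartingales extends to convex integrands. The optional projection of an integrable random convex function on the line is shown to preserve semimartingales, and an It\^o--Wentzell formula is obtained without any smoothness assumption. In every higher dimension preservation fails, already for Brownian motion and a uniformly convex $C^2$ integrand. It does hold for polyhedral integrands with a bounded number of pieces and for integrands with H\"older continuous Hessians. On the line, the martingale property in time cannot be weakened in either direction. In particular, there are a continuous deterministic function $f(t,x)$, convex in $x$ and decreasing in $t$, and a continuous martingale $X$ such that $f(t,X_t)$ is not a semimartingale. This answers a question of Lowther.
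\end{abstract}

\section{Introduction}

The cost-to-go functions of convex stochastic optimization are convex integrands. In discrete time they are computed by alternating minimization with conditional expectation of integrands \cite{rw76,evs76}. Kiiski and Perkki\"o \cite{kp17} constructed the continuous time counterpart of the second operation, the optional projection of an integrand. To use an integrand $H$ in continuous time dynamic programming, one inserts a state process $X$ and computes the drift of $H_t(X_t)$. This is how stochastic Hamilton--Jacobi--Bellman equations are derived \cite{pen92,mt10}, and it presupposes that $H_t(X_t)$ is a semimartingale.

For a fixed convex function on $\R^d$, this is a theorem of Meyer \cite{mey76}. For random fields, the usual tool is the It\^o--Wentzell formula \cite{kun90}, which requires spatial smoothness of the field and of its local characteristics. Versions with less smoothness hold in the sense of distributions \cite{kry11} or for weak Dirichlet processes \cite{fs23}, and they do not give the semimartingale property along a given $X$. The problem arises even without randomness. Lowther \cite{lowq} asked whether $f(t,X_t)$ must be a semimartingale when $f$ is convex in $x\in\R$ and right-continuous and decreasing in $t$, as prices of convex options typically are. He proved that such functions yield Dirichlet processes \cite{low10}, gave several equivalent forms of the question and proposed a possible counterexample on numerical grounds. We are not aware of an earlier answer.

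This article settles whether Meyer's theorem extends to convex integrands $H$ for which each $H(x)$ is a martingale, a submartingale or a supermartingale. It extends to the martingale case, that is, to optional projections of random convex functions, if and only if $d=1$ (Theorems~\ref{thm:pos} and \ref{thm:plane}). In the other two cases it fails already for $d=1$. The supermartingale counterexample is deterministic, so the answer to Lowther's question is negative (Theorem~\ref{thm:dec}).

Section~\ref{sec:pre} fixes the terminology. In Section~\ref{sec:max}, we prove two maximal inequalities for families of functions of a semimartingale. They are used in Section~\ref{sec:pos} to obtain the positive results, which also cover polyhedral integrands and $C^{2,\gamma}$ integrands in every dimension. That section contains as well an It\^o--Wentzell formula for convex integrands on the line. No hypothesis on enlargement of filtrations is made, so the random function may reveal the entire path of $X$. In Section~\ref{sec:plane}, we show that $C^{2,\gamma}$ cannot be replaced by $C^2$ when $d\ge2$, and we draw the consequence for projections of convex sets.

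Lowther's question is treated in Section~\ref{sec:dec}. The construction adds up rapidly oscillating approximate solutions of the Schr\"odinger equation. Convexity and monotonicity then say that a certain complex martingale stays in a quadrant, and the drift explodes because that martingale is unbounded in $L^2$.

\section{Convex integrands and semimartingales}\label{sec:pre}

All filtered probability spaces $(\Omega,\F,(\F_t)_{t\ge0},P)$ satisfy the usual hypotheses. An \emph{optional integrand} on $\R^d$ is a real-valued function $H_t(x,\omega)$ that is measurable for the product of the optional and Borel $\sigma$-algebras. We write $H(X)$ for the process $H_t(X_t)$. Balls are closed and centered at the origin.

\begin{definition}
An optional integrand $H$ \emph{preserves semimartingales} if $H(X)$ is a semimartingale for every $\R^d$-valued semimartingale $X$.
\end{definition}

A \emph{random convex function} is a map $h:\R^d\times\Omega\to\R$ that is convex in $x$ and measurable in $\omega$. It is \emph{integrable} if $h(x)\in L^1$ for every $x$. By convexity, the supremum of $|h|$ and the Lipschitz constant of $h$ on a ball are dominated by a multiple of a finite sum $\sum_i|h(x_i)|$, so they are then integrable too. We regard $h$ as an integrand that does not depend on time.

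By \cite[Sections 4 and 5]{kp17}, an integrable $h$ has an optional projection $\op h$, which is continuous in $x$ and satisfies $[\op h](X)=\op{[h(X)]}$ for bounded optional $X$. It is the continuous extension of the c\`adl\`ag martingales $E[h(x)\mid\F_t]$, $x\in\mathbb Q^d$. Thus it is convex, and its Lipschitz constant on a ball is dominated by a c\`adl\`ag martingale. It follows that $t\mapsto\op h_t$ is c\`adl\`ag for uniform convergence on balls.

We call $\eps=\sum_{k<n}\eps_k1_{(t_k,t_{k+1}]}$ \emph{simple} if $0=t_0<\dots<t_n$ are deterministic and each $\eps_k$ is $\F_{t_k}$-measurable with $|\eps_k|\le1$. For any process $Y$, adapted or not, we put $\int\eps\,dY=\sum_k\eps_k(Y_{t_{k+1}}-Y_{t_k})$. For bounded optional $X$,
\begin{equation}\label{eq:proj}
E\int\eps\,d[\op h(X)]=E\int\eps\,d[h(X)].
\end{equation}
If $Y$ is bounded, adapted and c\`adl\`ag and $\sup_\eps E\int\eps\,dY<\infty$, then $Y$ is a quasimartingale and hence a semimartingale \cite[Section III.4]{pro05}.

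A semimartingale will be called \emph{tame} if it equals $M+A$, where $M$ is a bounded martingale, $A_0=0$, and the total variation $\Var_\infty(A)$ is bounded by a constant. The next lemma reduces our question to tame processes.

\begin{lemma}\label{lem:loc}
Let $H$ be an optional integrand. Assume that for every ball $D$ there is a probability $P'\sim P$ such that $H(X)$ is a semimartingale whenever $X$ is $D$-valued and tame under $P'$. Then $H$ preserves semimartingales.
\end{lemma}
\begin{proof}
Equivalent measures have the same semimartingales. Moreover, a process is a semimartingale if it agrees with one on each $[0,\tau_n)$, where $\tau_n\uparrow\infty$ are stopping times \cite[Section II.2]{pro05}. Replacing $X$ by $X1_{[0,\tau)}$, where $\tau$ is the exit time from a ball $D$, we may thus assume that $X$ is $D$-valued. It is then special under $P'$, and its predictable part has locally bounded variation. Stopping makes it tame.
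\end{proof}

The classical argument for convex functions rests on Jensen's inequality. It gives the following.

\begin{lemma}\label{lem:jen}
Let $H$ be an optional integrand that is c\`adl\`ag in $t$ and, for every $T$ and every ball $D$, bounded and uniformly Lipschitz in $x$ on $\Omega\times[0,T]\times D$. If
\begin{equation}\label{eq:jen}
H_s(E[\eta\mid\F_s])\le E[H_t(\eta)\mid\F_s]
\end{equation}
for all $s\le t$ and bounded $\F_t$-measurable $\eta$, then $H$ preserves semimartingales.
\end{lemma}
\begin{proof}
Let $X=M+A$ be tame and $D$-valued, and let $K$ be the Lipschitz constant. By \eqref{eq:jen}, $H_t(X_t)+K\Var_t(A)$ is a submartingale on $[0,T]$.
\end{proof}

Inequality \eqref{eq:jen} holds for deterministic convex integrands that increase in time. Optional projections need not satisfy it, since $h$ may be correlated with the increments of $X$. For a Brownian motion $B$ and $h(x)=-xB_1$, for instance, $\op h(B)=-B^2$ on $[0,1]$.

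\section{Maximal inequalities}\label{sec:max}

We will estimate the right side of \eqref{eq:proj} by a supremum over all the possible values of $h$.

\begin{definition}
Let $D$ be a ball. A bounded set $\K\subset C(D)$ is of \emph{class (M)} if
\[
\sup_{\eps\text{ simple}}E\sup_{\phi\in\K}\Big|\int\eps\,d\phi(X)\Big|<\infty
\]
for every tame $D$-valued $X$ on every filtered probability space.
\end{definition}

If $\K$ is of class (M), so is the closed convex hull of $\K\cup-\K$. In the two proofs below, $X=M+A$ is tame and $\eps$ is simple. We write $X_k=X_{t_k}$, $\Delta X_k=X_{k+1}-X_k$ and $E_k=E[\,\cdot\mid\F_{t_k}]$. Constants $C$ depend neither on $\eps$ nor on its partition.

We will use the Garsia--Neveu lemma \cite[VI.99]{dm82}: if $z_k\ge0$ is $\F_{t_k}$-measurable, $\zeta\ge0$ and $1\le p<\infty$, then
\begin{equation}\label{eq:gn}
E_j\sum_{k\ge j}z_k\le E_j\zeta\quad\forall j\qquad\Longrightarrow\qquad\Big\|\sum_kz_k\Big\|_p\le p\|\zeta\|_p.
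\end{equation}

Let $\Phi_m$ be the set of functions $\phi_\theta(x)=\max_{i\le m}(a_i\cdot x+b_i)$, where $\theta=(a_i,b_i)_{i\le m}$ ranges over $[-1,1]^{m(d+1)}$. The following lemma is a relative of the Barlow--Yor inequality for local times \cite{by82}. Its proof uses the observation of \cite{bp90,cp92} that uniformly close semimartingales with controlled drifts have close martingale parts.

\begin{lemma}\label{lem:poly}
The set $\Phi_m$ is of class (M) on every ball.
\end{lemma}
\begin{proof}
Put
\[
\alpha^\theta_k=E_k\phi_\theta(X_{k+1})-\phi_\theta(X_k),\qquad
\beta^\theta_k=\phi_\theta(X_{k+1})-E_k\phi_\theta(X_{k+1}).
\]
Using regular conditional laws, we choose these continuous in $\theta$. Let $N^\eps(\theta)=\sum_k\eps_k\beta_k^\theta$ and $N^1(\theta)=\sum_k\beta^\theta_k$. Jensen's inequality gives $\alpha_k^\theta\ge-v_k$, where $v_k=\sqrt d\,E_k|\Delta A_k|$. Both $z_k=v_k$ and $z_k=\alpha_k^\theta+v_k$ satisfy the hypothesis of \eqref{eq:gn} with a constant $\zeta$. Hence, for every $p$ and uniformly in $\theta$,
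\begin{equation}\label{eq:drift}
\Big\|\sum_kv_k\Big\|_p+\Big\|\sum_k|\alpha^\theta_k|\Big\|_p\le C_p.
\end{equation}
Since $|\alpha^\theta_k|\le\alpha_k^\theta+2v_k$ and $\sum_k\alpha^\theta_k=\phi_\theta(X_n)-\phi_\theta(X_0)-N^1(\theta)$, we also have
\begin{equation}\label{eq:red}
\Big|\int\eps\,d\phi_\theta(X)\Big|\le C+2\sum_kv_k+|N^1(\theta)|+|N^\eps(\theta)|.
\end{equation}

Fix $\theta,\theta'$, and let $Y=\phi_\theta(X)-\phi_{\theta'}(X)$, $\alpha=\alpha^\theta-\alpha^{\theta'}$ and $\beta=\beta^\theta-\beta^{\theta'}$. Then $|Y|\le\delta:=C|\theta-\theta'|$, $|\beta_k|\le2\delta$ and
\[
E_k\beta_k^2\le E_k(\Delta Y_k)^2=E_kY_{k+1}^2-Y_k^2-2Y_k\alpha_k.
\]
With $\beta_{-1}=0$, summation gives
\[
E_j\sum_{k\ge j}\beta_{k-1}^2\le E_j\Big[5\delta^2+2\delta\sum_k|\alpha_k|\Big].
\]
By \eqref{eq:gn} and \eqref{eq:drift}, $\|\sum_k\beta_k^2\|_p\le C_p\delta$. Burkholder's inequality now yields
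\[
\|N^\eps(\theta)-N^\eps(\theta')\|_{2p}\le C_p|\theta-\theta'|^{1/2}.
\]
As $N^\eps(0)=0$, Kolmogorov's chaining estimate \cite[Theorem I.2.1]{ry99} with $p>m(d+1)$ gives $E\sup_\theta|N^\eps(\theta)|\le C$. The same holds for $N^1$, and \eqref{eq:red} completes the proof.
\end{proof}

The second inequality is in the spirit of rough path estimates for semimartingales, such as those of \cite{cf19}. We give a direct proof.

\begin{lemma}\label{lem:hol}
For $0<\gamma\le1$, the unit ball of $C^{2,\gamma}(D)$ is of class (M).
\end{lemma}
\begin{proof}
For any increasing sequence of stopping times, $E\sum_i|X_{\tau_{i+1}}-X_{\tau_i}|^2\le C$. By Taylor's formula, it therefore suffices to bound
\[
E\sup_\phi\Big|\sum_k\eps_k\nabla\phi(X_k)\cdot\Delta M_k\Big|.
\]

Let $r_j=2^{-j}\operatorname{diam}D$. We define partitions $\Pi_j$ of $\{0,\dots,n-1\}$ into random intervals, writing $x_I$ for the value of $X$ at the first point of an interval $I$. The partition $\Pi_0$ is trivial. In $\Pi_j$, a new interval starts at $k$ if an interval of $\Pi_{j-1}$ starts there, or if $|X_k-x_I|>r_j$ for the current interval $I$. The starting points are stopping times, so $E\#\Pi_j\le E\#\Pi_{j-1}+Cr_j^{-2}$. Thus $E\#\Pi_j\le C4^j$.

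For $k\in I\in\Pi_j$, let $g_{j,k}=\nabla\phi(x_I)+\nabla^2\phi(x_I)(X_k-x_I)$, and let $g_{-1,k}=0$. Then $g_{j,k}\to\nabla\phi(X_k)$ as $j\to\infty$, and
\[
g_{j,k}-g_{j-1,k}=c_I+\ell_I\frac{X_k-x_I}{r_j}\qquad\text{with }|c_I|+|\ell_I|\le C2^{-j(1+\gamma)}.
\]
The supremum above is consequently at most $C\sum_j2^{-j(1+\gamma)}\sum_{I\in\Pi_j}|Z_I|$, where
\[
Z_I=\sum_{k\in I}\eps_k\Big(1,\frac{X_k-x_I}{r_j}\Big)\otimes\Delta M_k
\]
does not depend on $\phi$. Orthogonality of martingale increments gives $E\sum_{I\in\Pi_j}|Z_I|^2\le C$. By the Cauchy--Schwarz inequality, $E\sum_{I\in\Pi_j}|Z_I|\le C2^j$, and the series over $j$ converges.
\end{proof}

\section{Projections that preserve semimartingales}\label{sec:pos}

We can now prove the first main result.

\begin{theorem}\label{thm:pos}
Let $h$ be an integrable random convex function on $\R^d$. Then $\op h$ preserves semimartingales in each of the following cases:
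\begin{enumerate}
\item[(a)] $d=1$;
\item[(b)] $h$ is a maximum of at most $m$ affine functions, where $m$ is nonrandom;
\item[(c)] $d=2$ and $h$ is positively homogeneous;
\item[(d)] for some $\gamma\in(0,1]$, the $C^{2,\gamma}$ norm of $h$ on every ball is integrable.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $D$ be the ball of radius $R$. We first find an integrable $L\ge1$ and a set $\K$ of class (M) such that $h/L\in\K$ on $D$. In case (d), Lemma~\ref{lem:hol} provides them. In the other cases, we let $L$ be a large multiple of $1+\sup_{3D}|h|$, so that it dominates the Lipschitz constant $K$ of $h$ on $2D$. We take for $\K$ the closed convex hull of $\Phi_m\cup-\Phi_m$, which is of class (M) by Lemma~\ref{lem:poly}.

In case (a), $m=2$ works, because $h''((-R,R))\le2K$ and
\[
h(x)=h(-R)+h'_+(-R)(x+R)+\int_{(-R,R)}(x-a)^+h''(da),\qquad x\in D.
\]
In case (b), we discard the affine functions that are not active at any point of $D$. The others have slopes bounded by $K$ and intercepts bounded by $\sup_D|h|+KR$. In case (c), $h$ is the support function of a compact convex set $S$ in the ball of radius $K$. By approximation, we may take $S$ to be a polygon. Every convex polygon is a Minkowski sum of triangles and segments \cite[Section 3.2]{sch14}, and the perimeter is additive. So $S=z+\sum_ip_iT_i$, where $z\in S$, $\sum_ip_i\le2\pi K$, and the $T_i$ are triangles or segments of perimeter one containing the origin. Hence $m=3$ works.

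Let $dP'/dP=L/EL$, and let $G$ be the optional projection of $h/L$ under $P'$. If $X$ is $D$-valued and tame under $P'$, then \eqref{eq:proj} gives
\[
\sup_\eps E'\int\eps\,dG(X)\le\sup_\eps E'\sup_{\phi\in\K}\Big|\int\eps\,d\phi(X)\Big|<\infty.
\]
Thus $G(X)$ is a semimartingale. By Bayes' rule, $\op h(X)=\op L\,G(X)$, which is a semimartingale as well. Lemma~\ref{lem:loc} finishes the proof.
\end{proof}

On the line, the decomposition of $\op h(X)$ can be identified when $X$ is a continuous local martingale. Write $H=\op h$, let $e_{n,i}(x)=(1-|2^nx-i|)^+$, and let primes denote left derivatives. The locally finite sums
\[
N^n=\sum_{i\in\mathbb Z}\int e_{n,i}(X)\,dH(i2^{-n}),\qquad
\Xi^n=\sum_{i\in\mathbb Z}\int e'_{n,i}(X)\,d[H(i2^{-n}),X]
\]
are spatial discretizations of the nonlinear integral $\int H(dt,X_t)$ and of the cross variation term in the It\^o--Wentzell formula. Let $L^a_t$ be the jointly continuous local times of $X$, and let $A^p$ be the dual predictable projection of
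\[
A_t=\int L^a_t\,h''(da).
\]
We denote by $\pp{(h')}$ the predictable projection of the integrand $h'$; see \cite[Section 4]{kp17}.

\begin{theorem}\label{thm:ito}
Let $h$ be a random convex function on $\R$ with $h(x)\in L^2$ for all $x$, and let $X$ be a continuous local martingale. On bounded time intervals and in probability, $N^n$ converges uniformly to a local martingale $N$, and $\Xi^n$ converges in total variation to a process $\Xi$ with $d\Xi\ll d[X]$. The process $A$ is locally integrable, and
\[
H(X)=H_0(X_0)+N+\int[\pp{(h')}](X)\,dX+\Xi+\tfrac12A^p.
\]
\end{theorem}
\begin{proof}
By localization, we may assume that $[X]_\infty$ is bounded and that $|X|\le R-1$ for an integer $R$. The Lipschitz constant $K$ of $h$ on $[-R,R]$ is in $L^2$. So is $L^*=\sup_aL^a_\infty$, by the inequality $\|L^*\|_2\le C\|[X]_\infty^{1/2}\|_2$ of \cite{by82}. Thus $A_\infty\le2KL^*$ is integrable.

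Let $h^n=\sum_ih(i2^{-n})e_{n,i}$, $H^n=\op{(h^n)}$ and $A^n=\int L^a(h^n)''(da)$. Integration by parts and the It\^o--Tanaka formula, applied to each product $H(i2^{-n})e_{n,i}(X)$, give
\begin{equation}\label{eq:iton}
H^n(X)=H^n_0(X_0)+N^n+\int\pp{[(h^n)'(X)]}\,dX+\Xi^n+\tfrac12(A^n)^p.
\end{equation}

On $[-R,R]$, we have $h^n-h^{n-1}=\sum_ic_ie_{n,i}$, where $i$ runs over the $R2^n$ odd integers with $|i|<R2^n$. Convexity gives $\sum_i|c_i|\le2^{-n}K$. With $M^i_t=E[c_i\mid\F_t]$,
\[
N^n-N^{n-1}=\sum_i\int e_{n,i}(X)\,dM^i,\qquad
\Xi^n-\Xi^{n-1}=\sum_i\int e_{n,i}'(X)\,d[M^i,X].
\]
The product of two distinct $e_{n,i}$ in these sums vanishes, so
\[
E[N^n-N^{n-1}]_\infty\le E\sum_ic_i^2\le4^{-n}EK^2.
\]
The occupation formula gives $\int e'_{n,i}(X)^2d[X]\le2^{n+1}L^*$. By the inequalities of Kunita--Watanabe, H\"older and Burkholder--Davis--Gundy,
\begin{align*}
E\Var_\infty(\Xi^n-\Xi^{n-1})&\le C2^{n/2}\sum_i\|c_i\|_{4/3}\\
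&\le C2^{n/2}2^{n/4}\Big\|\sum_i|c_i|\Big\|_{4/3}\le C2^{-n/4}.
\end{align*}
This proves the two convergence claims. Absolute continuity passes from $\Xi^n$ to $\Xi$.

We have $|H^n(X)-H(X)|\le2^{-n}\,\op K$. The occupation measure of $X$ with respect to $d[X]$ does not charge the countably many kinks of $h$. Hence $(h^n)'(X)\to h'(X)$ in $L^2(d[X]\,dP)$, and the same holds for the predictable projections. So the stochastic integrals in \eqref{eq:iton} converge in $L^2$.

Finally, $A^n_t\to A_t$ for all $t$, the process $A$ is continuous, and $A^n_\infty\le2KL^*$. For a bounded random variable $\zeta$ with martingale $\zeta_t=E[\zeta\mid\F_t]$, we thus get
\[
E[\zeta(A^n)^p_t]=E\int_0^t\zeta_{s-}\,dA^n_s\to E\int_0^t\zeta_{s-}\,dA_s=E[\zeta A^p_t].
\]
Taking weak $L^1$ limits in \eqref{eq:iton} gives the formula for each $t$, and both sides are c\`adl\`ag.
\end{proof}

\section{Projections in higher dimensions}\label{sec:plane}

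The purpose of this section is to show that case (a) of Theorem~\ref{thm:pos} has no analog in the plane and that case (d) fails for $\gamma=0$. For $\phi\in C_c^\infty(\R^2)$, let
\[
\|\phi\|=\sup_x\max\{|\phi(x)|,|\nabla\phi(x)|,|\nabla^2\phi(x)|\},
\]
with Euclidean norms, and let $\U$ be the set of such $\phi$ with $\|\phi\|\le1$.

The proof of the next lemma adapts the multiscale stopping argument of Ajtai, Koml\'os and Tusn\'ady \cite{akt84} to the Brownian occupation measure.

\begin{lemma}\label{lem:gauss}
Let $B$ and $\tilde B$ be independent planar Brownian motions started at the origin, and let $\xi(\phi)=\int_0^1\nabla\phi(B_t)\cdot d\tilde B_t$. Then
\[
\sup_{F\subset\U\text{ finite}}E\max_{\phi\in F}\xi(\phi)=\infty.
\]
\end{lemma}
\begin{proof}
Let $\mu$ be the occupation measure of $B$ on $[0,1]$. For $j\ge1$, let $\mathcal D_j$ be the partition of $[1,2)^2$ into $25^j$ half-open squares of side $r=5^{-j}$. For $Q=x_Q+r[0,1)^2\in\mathcal D_j$, let $Q^+,Q^-\in\mathcal D_{j+1}$ be the second and fourth squares in the middle row of $Q$. Put $m_Q=\min\{\mu(Q^+),\mu(Q^-)\}$. We claim that
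\begin{equation}\label{eq:occ}
E\sqrt{m_Q}\ge c\,r/\sqrt j,
\end{equation}
where $c$ denotes a positive absolute constant.

On bounded sets, $G_s(x)=\int_0^s(2\pi t)^{-1}e^{-|x|^2/2t}dt$ is comparable to $\log(2+1/|x|)$. The Markov property therefore gives
\begin{align*}
E\mu(Q)^k&\le k!\int_{Q^k}G_1(x_1)\prod_{i=2}^kG_1(x_i-x_{i-1})\,dx\le C_kr^{2k}j^{k-1},\\
E[\mu(Q^+)\mu(Q^-)]&\ge\int_{Q^+}\int_{Q^-}G_{1/2}(x)G_{1/2}(y-x)\,dy\,dx\ge cjr^4.
\end{align*}
The cases $k=3,4$ yield $E\mu(Q)^{7/2}\le Cr^7j^{5/2}$. Since $\mu(Q^+)\mu(Q^-)\le m_Q^{1/4}\mu(Q)^{7/4}$, the Cauchy--Schwarz inequality gives $cj^2r^8\le r^7j^{5/2}E\sqrt{m_Q}$. This is \eqref{eq:occ}.

Choose $\varphi\in C_c^\infty((0,1)^2)$ so that $\varphi_Q(x)=r^2\varphi((x-x_Q)/r)$ satisfies $\partial_1\varphi_Q=\pm r$ on $Q^\pm$. Let $\kappa$ bound both $\|\varphi\|$ and the Lipschitz constant of $\nabla^2\varphi$.

We now condition on $B$. Then $W(\chi)=\int_0^1\chi(B_t)\cdot d\tilde B_t$ is an isonormal Gaussian process on $L^2(\mu;\R^2)$. When $m_Q>0$, let $\chi_Q$ be the unit vector of this space in the direction of
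\[
\Big(\frac{1_{Q^+}}{\mu(Q^+)}-\frac{1_{Q^-}}{\mu(Q^-)},\,0\Big),
\]
and let $\eta_Q$ be the sign of $W(\chi_Q)$. When $m_Q=0$, put $\eta_Q=0$. Each $\chi_Q$ has mean zero and is constant on all squares of later generations. So the $\chi_Q$ are orthonormal, and the $\eta_Q$ are independent and symmetric. Moreover,
\begin{equation}\label{eq:inner}
\langle\nabla\varphi_Q,\chi_Q\rangle=2r\big(\mu(Q^+)^{-1}+\mu(Q^-)^{-1}\big)^{-1/2}\ge r\sqrt{2m_Q}.
\end{equation}

Fix $a_1,\dots,a_J\ge0$ with $\sum_ja_j^2=1$. Let $S_0=0$ and
\[
S_j=\sum_{i\le j}\sum_{Q\in\mathcal D_i}a_i\eta_Q\varphi_Q.
\]
Call $Q\in\mathcal D_j$ \emph{active} if, for every $i\le j$, we have $|\nabla^2S_{i-1}|\le3\kappa$ throughout the square of $\mathcal D_i$ that contains $Q$. This depends only on the signs of the squares strictly containing $Q$. Let $u$ be the sum $S_J$ restricted to active squares. If $j\le J$ is the last generation in which the square containing $x$ is active, then $|\nabla^2u(x)|=|\nabla^2S_j(x)|\le4\kappa$. Also $|u|,|\nabla u|\le\kappa\sum_j5^{-j}$. Hence $u/(4\kappa)$ takes its values in a finite nonrandom set $F\subset\U$.

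On a square of $\mathcal D_i$, the oscillation of $\nabla^2S_{i-1}$ is at most $\sqrt2\,5^{-i}\kappa\sum_{l<i}5^l\le\kappa$. So if $Q$ is not active, then $\max_i|\nabla^2S_i(x)|>2\kappa$ at its center $x$. The matrices $\nabla^2S_i(x)$ are partial sums of independent centered terms, and their second moments are at most $\kappa^2$. By Kolmogorov's maximal inequality, $Q$ is active with conditional probability at least $3/4$.

When $m_Q>0$, the variable $W(\chi_Q)$ is independent of the pair formed by the activity of $Q$ and $\xi(\varphi_Q)-\langle\nabla\varphi_Q,\chi_Q\rangle W(\chi_Q)$. By \eqref{eq:inner},
\[
E\big[1_{\{Q\text{ active}\}}\eta_Q\xi(\varphi_Q)\mid B\big]\ge\tfrac34\sqrt{2/\pi}\;r\sqrt{2m_Q}.
\]
Summing over $Q$ and using \eqref{eq:occ}, we obtain
\[
4\kappa\,E\max_{\phi\in F}\xi(\phi)\ge c\sum_{j\le J}\frac{a_j}{\sqrt j}.
\]
For the best choice of $(a_j)$, the right side is $c(\sum_{j\le J}1/j)^{1/2}$, which is unbounded in $J$.
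\end{proof}

Our second main result follows from this lemma and the closed graph theorem.

\begin{theorem}\label{thm:plane}
Let $d\ge2$, and let $B$ be the canonical Brownian motion on the $d$-dimensional Wiener space. There is a random convex function $h$, twice continuously differentiable in $x$, with
\[
\big|h(x)-|x|^2\big|\le1\qquad\text{and}\qquad I\le\nabla^2h\le3I,
\]
such that $\op h(B)$ is not a semimartingale.
\end{theorem}
\begin{proof}
Let first $d=2$. Let $C_0^2$ be the completion of $C_c^\infty(\R^2)$ for $\|\cdot\|$, and let $\mathcal E=L^\infty(\Omega;C_0^2)$. Each $u\in\mathcal E$ becomes convex after adding a multiple of $|x|^2$, so Section~\ref{sec:pre} applies to it. The process $Y^u=\op u(B)$ is continuous and bounded by $\|u\|_{\mathcal E}$. It suffices to find $u$ for which $Y^u$ is not a semimartingale, since we may then normalize $u$ and take $h=u+|x|^2$.

Assume, on the contrary, that every $Y^u$ is a semimartingale. Let $A^u$ be its continuous finite variation part, and let $V^u_t=\Var_t(A^u)$. The continuous adapted finite variation processes on $[0,1]$ that start at zero form a complete metrizable vector space for convergence in total variation in probability. The linear map $u\mapsto A^u$ into this space has a closed graph, because a uniform limit in probability of continuous local martingales is a local martingale. It is therefore continuous, and there is a $K$ such that
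\begin{equation}\label{eq:half}
P(V_1^u\ge K)\le\tfrac12\qquad\text{whenever }\|u\|_{\mathcal E}\le1.
\end{equation}

We upgrade this to a bound in mean. Let $u=\sum_i1_{\Omega_i}\phi_i$, where $(\Omega_i)$ is a finite Borel partition and $\phi_i\in\U$. With $M^i_t=P(\Omega_i\mid\F_t)$, we have $Y^u=\sum_iM^i\phi_i(B)$ and
\[
dA^u=\sum_i\big(\tfrac12M^i\Delta\phi_i(B)\,dt+\nabla\phi_i(B)\cdot d[M^i,B]\big).
\]
Let $\tau\le1$ be a stopping time. Once the path up to $\tau$ is fixed, $\tilde u=u(B_\tau+\cdot)$ is a function of the new Brownian motion $B_{\tau+\cdot}-B_\tau$. It has the same form as $u$, since $\U$ is translation invariant. By the strong Markov property and the formula for $A^u$, the conditional law of $V^u_{\tau+1}-V^u_\tau$ given $\F_\tau$ is the law of $V^{\tilde u}_1$. Take $\tau=1\wedge\inf\{t:V^u_t\ge nK\}$ and apply \eqref{eq:half} to $\tilde u$. As $V^u$ is continuous, this gives
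\[
P(V_1^u\ge(n+1)K)\le\tfrac12P(V_1^u\ge nK).
\]
Hence $EV_1^u\le2K$, and $Y^u-A^u$ is a martingale on $[0,1]$.

Let $F\subset\U$ be finite, and let $\eps$ be simple and supported in $[0,1]$. Choose $u(\omega)\in F$ measurably so as to maximize $\int\eps\,d\phi(B)$. By \eqref{eq:proj},
\begin{equation}\label{eq:2K}
E\max_{\phi\in F}\int\eps\,d\phi(B)=E\int\eps\,dY^u\le2K.
\end{equation}
We apply this to $\eps^n=\sum_{k<n}(-1)^k1_{(k/n,(k+1)/n]}$. With $B^n=\int_0^\cdot\eps^ndB$, It\^o's formula reads
\[
\int\eps^nd\phi(B)=\int_0^1\nabla\phi(B)\cdot dB^n+\frac12\int_0^1\eps^n\Delta\phi(B)\,dt.
\]
The last term tends to zero boundedly. The Gaussian processes $(B,B^n)$ converge in finite-dimensional distributions to the pair $(B,\tilde B)$ of Lemma~\ref{lem:gauss}. The stochastic integrals are bounded in $L^2$, and Riemann sums approximate them in $L^2$ uniformly in $n$. So \eqref{eq:2K} yields $E\max_{\phi\in F}\xi(\phi)\le2K$ for every $F$, contradicting Lemma~\ref{lem:gauss}.

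For $d>2$, take $h(x)=u(x_1,x_2)+|x|^2$, with $u$ as above built from the first two coordinates of $B$. By independence, the other coordinates do not change $\op u$. By Stricker's theorem \cite[Section II.2]{pro05}, $Y^u$ is not a semimartingale in the larger filtration either.
\end{proof}

Let $S$ be a nonempty random compact convex set in $\R^d$ with $\sup_{y\in S}|y|\in L^1$. By \cite[Section 6]{kp17}, the support function of the set-valued martingale $\op S$ is the optional projection of the support function of $S$. For such processes, the dividing line lies one dimension higher.

\begin{corollary}
The support function of $\op S$ preserves semimartingales when $d\le2$. For every $d\ge3$, there is a uniformly bounded $S$ for which it does not.
\end{corollary}
\begin{proof}
The first claim is contained in Theorem~\ref{thm:pos}. For the second, it is enough to treat $d=3$. Take $h$ on $\R^2$ from Theorem~\ref{thm:plane}. There is a ball $D$ such that $\op h(B)$, stopped when $B$ leaves $D$, is not a semimartingale. Let $S$ be the convex hull of the points $(\nabla h(y),h(y)-y\cdot\nabla h(y))$, $y\in D$. Its support function equals $h(x)$ at $(x,1)$ for $x\in D$, so the process $X=(B,1)$ proves the claim.
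\end{proof}

\section{Convex functions that decrease in time}\label{sec:dec}

We return to the line and allow the integrand to drift in time. If $g$ is smooth with $\partial_tg>0$ and $\partial_x^2g>0$, then $\partial_x^2g$ solves the Fokker--Planck equation of the driftless diffusion with squared volatility $2\partial_tg/\partial_x^2g$. Weighted by this density, the drift of a function $f$ along the diffusion is
\[
\mathcal B(f,g)=\partial_tf\,\partial_x^2g+\partial_x^2f\,\partial_tg.
\]
This pairing was used by Lowther \cite{low08,lowq}. We will make its $L^1$ norm large.

Let $\mathcal Q=\{x+iy:x>0,\ y>0\}$, and define $\rho(x+iy)=xy/(x+y)$ on $\mathcal Q$. Note that $\frac12\min\{x,y\}\le\rho<\min\{x,y\}$. With independent angles $\theta_j$, uniform on $[0,2\pi]$, put
\[
Z_0=1+i,\qquad Z_j=Z_{j-1}+\rho(Z_{j-1})e^{i\theta_j}.
\]
This is a $\mathcal Q$-valued analytic martingale in the sense of \cite{edg86}. The next lemma is a discrete form of the classical fact that the Brownian exit time from a quadrant has infinite mean; see \cite{bur77}.

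\begin{lemma}\label{lem:quad}
We have $\sup_jE|\re Z_j^2|=\infty$.
\end{lemma}
\begin{proof}
The real and imaginary parts of $Z$ are positive martingales, so $Z_j\to Z_\infty$ almost surely. Then $\rho(Z_j)=|Z_{j+1}-Z_j|\to0$, whence $\im Z_\infty^2=0$. On the other hand, $Z^2$ is a martingale, so $E\im Z_j^2=2$. If $Z$ were bounded in $L^2$, it would converge in $L^2$, and these two facts would conflict. Since $|Z_j|^2\le|\re Z_j^2|+\im Z_j^2$, the claim follows.
\end{proof}

We next realize $Z$ through derivatives of smooth functions. The use of widely separated frequencies to imitate a martingale is familiar from Bourgain's transference argument \cite{bou83}, and related constructions underlie the failure of $L^1$ estimates between derivatives \cite{orn62,cfm05}.

\begin{lemma}\label{lem:cell}
For every $m>0$, there are smooth functions $f,g:\R^2\to\R$ such that $f-(x^2/2-t)$ and $g-(x^2/2+t)$ are $1$-periodic in both variables and vanish for $t$ near the integers,
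\begin{equation}\label{eq:signs}
0<-\partial_tf\le3\,\partial_x^2f,\qquad0<\partial_tg\le3\,\partial_x^2g,
\end{equation}
and $\int_{[0,1]^2}|\mathcal B(f,g)|\ge m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:quad}, there is a $J$ with $E|\re Z_J^2|\ge24m+2$. The sets
\[
\mathcal Z_0=\{1+i\},\qquad\mathcal Z_j=\{z+\rho(z)w:z\in\mathcal Z_{j-1},\ |w|\le1\}
\]
are increasing compact subsets of $\mathcal Q$. Choose $\kappa\in(0,1/2]$ so that both coordinates lie in $[2\kappa,1/(2\kappa)]$ on $\mathcal Z_J$, and let $\Lambda=\kappa^{-2}$.

Take a smooth $1$-periodic $\lambda\ge1/2$ with mean one that equals $\Lambda$ on an open interval $I\subset(0,1)$ of length $1/(4\Lambda)$. Let $p$ be the periodic function with $p''=\lambda-1$ and $\max p=0$. Since $p''\ge-1/2$, we have $|p|\le1/16$. Take a smooth $1$-periodic $\beta$ with values in $[0,1]$ and $|\beta'|\le4$ that vanishes near the integers and equals one on $[1/3,2/3]$. Let $U=(1/3,2/3)\times I$. We define
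\begin{align*}
f&=x^2/2-t+\beta(t)p(x)+\re\psi,\\
g&=x^2/2+t+\beta(t)p(x)+\im\psi,
\end{align*}
where $\psi\in C_c^\infty(U;\mathbb C)$ is constructed below and extended periodically.

On $[0,1]^2\setminus U$, we have $\partial_x^2f=\partial_x^2g\ge1/2$, while $-\partial_tf$ and $\partial_tg$ lie in $[3/4,5/4]$. So \eqref{eq:signs} holds there. On $U$, put
\begin{align*}
\zeta&:=\Lambda^{-1}(\partial_x^2f+i\,\partial_x^2g)=1+i+\Lambda^{-1}\partial_x^2\psi,\\
\tilde\zeta&:=\partial_tg-i\,\partial_tf=1+i-i\,\partial_t\psi.
\end{align*}
Then $\mathcal B(f,g)=\Lambda\re(\zeta\tilde\zeta)$.

Let $\chi\in C_c^\infty(U;[0,1])$ equal one on a rectangle $U'$ with $|U'|\ge\frac34|U|$. Starting from $z_0=1+i$, define for $j=1,\dots,J$
\[
w_j=\chi\,\rho(z_{j-1})\,e^{i(k_jx-k_j^2t/\Lambda)},\qquad z_j=z_{j-1}+w_j,\qquad\psi_j=-\Lambda k_j^{-2}w_j,
\]
and let $\psi=\sum_j\psi_j$. Each $z_j$ is smooth with values in $\mathcal Z_j$. When $k_1,\dots,k_{j-1}$ are fixed and $k_j\to\infty$, differentiation shows that
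\begin{equation}\label{eq:wave}
\Lambda^{-1}\partial_x^2\psi_j-w_j\to0\quad\text{and}\quad-i\,\partial_t\psi_j-w_j\to0\quad\text{uniformly}.
\end{equation}

Define continuous functions on $\mathcal Q$ by $F_J(z)=|\re z^2|$ and
\[
F_{j-1}(z)=\frac1{2\pi}\int_0^{2\pi}F_j(z+\rho(z)e^{i\theta})\,d\theta,
\]
so that $F_0(1+i)=E|\re Z_J^2|$. In the same limit $k_j\to\infty$,
\begin{equation}\label{eq:ave}
\int_{U'}F_j(z_j)\to\int_{U'}F_{j-1}(z_{j-1}).
\end{equation}
Indeed, fix $t$ and cut the range of $x$ into intervals of length $2\pi/k_j$. On each of them the phase makes a full turn, while the oscillation of $z_{j-1}$ tends to zero uniformly.

Given $\delta>0$, we use \eqref{eq:wave} and \eqref{eq:ave} to choose $k_1,\dots,k_J$, in this order, so that
\[
|\zeta-z_J|\le\delta,\qquad|\tilde\zeta-z_J|\le\delta,\qquad\int_U|\re z_J^2|\ge\tfrac12|U|\,E|\re Z_J^2|.
\]
For $\delta\le\kappa$, the coordinates of $\zeta$ and $\tilde\zeta$ lie in $[\kappa,1/\kappa]$. By the choice of $\Lambda$, this gives \eqref{eq:signs} on $U$. For small $\delta$, we also have $|\zeta\tilde\zeta-z_J^2|\le1$. As $\Lambda|U|=1/12$,
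\[
\int_U|\mathcal B(f,g)|\ge\tfrac1{12}\big(\tfrac12E|\re Z_J^2|-1\big)\ge m.\qedhere
\]
\end{proof}

Periodicity turns this bound in mean into a bound that holds with high probability.

\begin{lemma}\label{lem:lln}
Let $f,g$ be as in Lemma~\ref{lem:cell}, and put $\sigma=(2\partial_tg/\partial_x^2g)^{1/2}$ and $b=\partial_tf+\frac12\sigma^2\partial_x^2f$. If $dY=\sigma(t,Y)\,dW$ for a Brownian motion $W$, then
\[
\frac1T\int_0^T|b(t,Y_t)|\,dt\to\bar m:=\int_{[0,1]^2}|\mathcal B(f,g)|
\]
in $L^2$ as the integer $T$ tends to infinity, uniformly in the starting point.
\end{lemma}
\begin{proof}
The functions $\sigma>0$ and $b$ are smooth and periodic. The function $q=\partial_x^2g$ satisfies $\partial_tq=\frac12\partial_x^2(\sigma^2q)$ and equals one at integer times. So if $Y_0$ is uniform modulo one, then $Y_t$ modulo one has density $q(t,\cdot)$. Since $bq=\mathcal B(f,g)$, the variables $R_j=\int_j^{j+1}|b(t,Y_t)|\,dt$ then have mean $\bar m$.

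Just before each integer time, $\sigma=\sqrt2$. The homogeneous Markov chain $(Y_j\bmod1)$ therefore has a transition density that is bounded away from zero. By Doeblin's theorem, its law converges in total variation to the uniform law, at a geometric rate that does not depend on the starting point. Hence $|E[R_j\mid\F_l]-\bar m|\le C\varrho^{j-l}$ for $l\le j$ and some $\varrho<1$. As $R_j$ is bounded and $\F_{j+1}$-measurable, $E|\sum_{j<T}(R_j-\bar m)|^2\le CT$.
\end{proof}

The following theorem, our third main result, answers Lowther's question.

\begin{theorem}\label{thm:dec}
There are a continuous function $f:\R_+\times\R\to\R$, convex in $x$ and decreasing in $t$, and a continuous martingale
\[
X_t=\int_0^t\sigma(s,X_s)\,dW_s,\qquad0<\sigma\le\sqrt6,
\]
in the filtration of a Brownian motion $W$, such that $f(t,X_t)$ is not a semimartingale. Moreover, $f$ is smooth off the line $t=1$ and $\partial_xf$ is continuous. For every $\gamma<1$, $f$ is $\gamma$-H\"older in $t$ and $\partial_xf$ is $\gamma$-H\"older in $x$, uniformly on compact sets.
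\end{theorem}
\begin{proof}
For $n\ge1$, let $f_n,g_n$ be given by Lemma~\ref{lem:cell} with $m=2^{n+1}$. Let $\sigma_n,b_n$ be as in Lemma~\ref{lem:lln}, and let $\pi_n=f_n-(x^2/2-t)$. Put $s_n=1-2^{1-n}$ and $I_n=[s_n,s_{n+1})$. For an integer $T_n$, let $k_n=(2^nT_n)^{1/2}$ and
\[
u_n(t,x)=1_{I_n}(t)\,k_n^{-2}\pi_n\big(k_n^2(t-s_n),k_nx\big).
\]
This function is smooth, since $\pi_n$ vanishes for times near $0$ and $T_n$. For each $\gamma\in(0,1)$, the quantity
\[
|u_n|_\gamma:=\sup_x\|u_n(\cdot,x)\|_{C^\gamma}+\sup_t\|\partial_xu_n(t,\cdot)\|_{C^\gamma}
\]
is $O(k_n^{\gamma-1})$ as $T_n\to\infty$. We take $T_n$ so large that $|u_n|_{n/(n+1)}\le2^{-n}$ and, by Lemma~\ref{lem:lln},
\begin{equation}\label{eq:big}
P\Big(\frac1{T_n}\int_0^{T_n}|b_n(s,Y_s)|\,ds<2^n\Big)\le2^{-n}
\end{equation}
for every solution of $dY=\sigma_n(s,Y)\,dW$.

Define $f=x^2/2-t+\sum_nu_n$. The stated regularity follows from the bounds on $|u_n|_\gamma$. By \eqref{eq:signs} and scaling,
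\begin{equation}\label{eq:fsigns}
0<-\partial_tf\le3\,\partial_x^2f\qquad\text{for }t\ne1.
\end{equation}
Being continuous, $f$ is thus convex in $x$ and decreasing in $t$ everywhere.

Let $\sigma(t,x)=\sigma_n(k_n^2(t-s_n),k_nx)$ for $t\in I_n$, and let $\sigma=\sqrt2$ for $t\ge1$. Then $0<\sigma\le\sqrt6$, and $\sigma$ is Lipschitz on each $I_n\times\R$. The equation $dX=\sigma(t,X)\,dW$, $X_0=0$, therefore has a strong solution on $[0,1)$. Since $\sigma$ is bounded, the solution extends to a continuous martingale on $\R_+$.

By It\^o's formula, the finite variation part of $f(t,X_t)$ on $[0,1)$ is $\int b(t,X_t)\,dt$, where $b=\partial_tf+\frac12\sigma^2\partial_x^2f$. For $s\in[0,T_n]$, the process $Y_s=k_nX_{s_n+s/k_n^2}$ is a diffusion with coefficient $\sigma_n$, and
\[
\int_{I_n}|b(t,X_t)|\,dt=\frac{2^{-n}}{T_n}\int_0^{T_n}|b_n(s,Y_s)|\,ds.
\]
By \eqref{eq:big} and the Borel--Cantelli lemma, this is almost surely at least one for all large $n$. Thus $\int_0^1|b(t,X_t)|\,dt=\infty$ almost surely. If $f(t,X_t)$ were a semimartingale, uniqueness of the canonical decomposition would make this integral finite.
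\end{proof}

Neither H\"older exponent can be raised to one. If $f$ is Lipschitz in $t$, then $f+Kt$ is convex and increasing for large $K$. If $\partial_xf$ is Lipschitz in $x$, the same is true of $Kx^2-f$. In both cases Lemma~\ref{lem:jen} applies.

We end with three consequences. The second shows that submartingales behave no better than supermartingales, although deterministic convex increasing integrands are covered by Lemma~\ref{lem:jen}. The third shows that the counterexample is the value function of an optimal stopping problem with a quadratic reward.

\begin{corollary}
Let $f$ be the function constructed in Theorem~\ref{thm:dec}.
\begin{enumerate}
\item[(a)] It is not a difference of two real-valued functions on $\R_+\times\R$ that are convex in $x$ and nondecreasing in $t$.
\item[(b)] The convex integrand $H_t(x)=f(t,x+\sqrt6\,W_t)$ is a continuous submartingale for every $x$, but it does not preserve semimartingales.
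\item[(c)] There is a driftless diffusion $Y$ with volatility in $(0,\sqrt6]$ such that
\[
f(t,x)+1=\sup_{t\le\tau\le1}E\big[\tfrac12Y_\tau^2\mid Y_t=x\big],\qquad t\le1,
\]
where the supremum is over stopping times.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the two functions could be replaced by their right limits in $t$. Monotonicity would make them locally bounded, and convexity would then make them locally Lipschitz in $x$, uniformly on bounded time intervals. Lemma~\ref{lem:jen} would contradict Theorem~\ref{thm:dec}.

For (b) and (c), note that $|\partial_xf-x|\le1$ and $|f-x^2/2+t|\le1$. So the stochastic integrals that arise are martingales, and we may pass to the limit at $t=1$. By \eqref{eq:fsigns}, the drift $\partial_tf+3\partial_x^2f$ of $H(x)$ is nonnegative. Since $H_t(X_t-\sqrt6\,W_t)=f(t,X_t)$, we get (b).

For (c), give $Y$ the squared volatility $-2\partial_tf/\partial_x^2f$ on $[0,1)$. Then $f(s,Y_s)$ is a martingale on $[t,1]$ with terminal value $Y_1^2/2-1$. As $Y^2$ is a submartingale, the supremum is attained at $\tau=1$.
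\end{proof}

\end{document}
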